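\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Unbounded Orbits for Outer Billiards\\ on Asymmetric Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{\hfill$\spadesuit$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
The polygons known to have unbounded outer billiards orbits are the
irrational kites. They lie on a single curve in the two-dimensional
space of quadrilaterals. We show that in every rational direction
out of the parallelogram there is a segment of quadrilaterals on which
a residual set has uncountably many unbounded orbits. In particular,
no symmetry is needed, and the quadrilaterals with unbounded orbits
satisfy no analytic relation. The proof uses no computer. It rests on a
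conserved height function for the orbits, and on one-way walls that
exist whether or not the table is symmetric.
\end{abstract}

\section{Introduction}

\subsection{History of the Problem}

Let $Q\subset\R^2$ be a compact convex set. From a point $w$ outside
$Q$, draw the support ray that keeps $Q$ on its right, and reflect $w$
through the point of contact. This defines the {\it outer billiards
map\/} $T$. When $Q$ is a polygon, $T$ is undefined on finitely many
rays. An orbit is {\it defined\/} if it avoids these rays for all
positive and negative time. Neumann [{\bf N}] and Moser [{\bf M}]
raised the problem of deciding whether orbits must be bounded. The main
results are as follows.

\begin{itemize}
\item Orbits are bounded when $\partial Q$ is sufficiently smooth and
positively curved [{\bf M}], [{\bf D}].
\item Orbits are bounded for quasirational polygons
[{\bf VS}], [{\bf Ko}], [{\bf GS}], and for trapezoids [{\bf G}],
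[{\bf L}]. For polygons with rational vertices they are periodic.
\item Schwartz [{\bf S1}] found unbounded orbits for the Penrose kite.
In the monograph [{\bf S2}] he found them for every irrational kite.
Both proofs are computer-aided. See also [{\bf S4}].
\item Among curved tables, unbounded orbits exist for the half-disk,
by Dolgopyat and Fayad [{\bf DF}], and for $C^1$-generic centrally
symmetric ovals, by Sorrentino [{\bf So}].
\end{itemize}

One expects unbounded orbits to be typical among polygons; see the
survey [{\bf S5}]. However, to our knowledge the kites are the only
polygonal examples in the literature, and their treatment uses the
reflection symmetry of the table from the outset.

\subsection{The Main Result}

Outer billiards is affinely natural. Every convex quadrilateral with
no parallel sides is affinely equivalent to the quadrilateral $Q(s,t)$
with vertices
$$(0,0),\quad (1,0),\quad (1-s,1-t),\quad (0,1);
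\qquad s,t>0,\quad s+t<1.$$
(Normalize the largest triangle spanned by three vertices.) The corner
$s=t=0$ of this parameter triangle is the square. The kites form the
line $s=t$. Off this line, $Q(s,t)$ has no affine symmetry.

Following [{\bf S2}], call an orbit {\it erratic\/} if it is defined,
and its forward and backward halves are both unbounded and both enter
every neighborhood of a vertex. Call $\tau\in\R$
{\it well approximable\/} if there is a sequence of fractions
$p/N>\tau$, with $p$ even, $N$ odd and $N\to\infty$, such that
$$N^3\Big(\frac pN-\tau\Big)\to 0 .$$
These numbers are irrational, and they form a dense $G_\delta$ set.

\begin{theorem}\label{main}
Let $i,j$ be coprime positive integers, let $M=\max(i,j)$, and suppose
\begin{equation}\label{range}
0<(i+j)\,\tau<\frac1{M+1}.
\end{equation}
If $\tau$ is well approximable, then outer billiards on
$Q(i\tau,j\tau)$ has uncountably many erratic orbits.
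\end{theorem}

An explicit example is $Q(\tau,2\tau)$ with
$\tau=2/27-2\sum_{k\ge3}3^{-k!}$.

\begin{corollary}\label{cor}
A real analytic function on the open parameter triangle that vanishes
at every quadrilateral with an unbounded orbit is identically zero.
\end{corollary}

\subsection{Outline of the Proof}

\begin{enumerate}
\item We write down a map $H$ that records half a revolution of an
orbit. Each step uses one vertex of the table some number $m$ of
times. The alternating sum of these numbers is an integer label $n$.
Pairs of consecutive labels trace out a path in $\Z^2$.
\item On a suitable family of lines of slope $j/i$, one inequality
shows that these paths never cross. Hence each path is a level curve of
a height function.
\item We compare an orbit with itself half a revolution later. This
shows that certain diagonals of $\Z^2$ are {\it walls\/}, which paths
can cross in only one direction. The half revolution takes the place
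of a symmetry of the table.
\item A fraction $p/N$ close to $\tau$ produces a {\it room\/}, bounded
by two walls and a ceiling. The orbit that starts next to the vertex
$(1,0)$ enters the room at the foot of one wall. Its level forces it to
leave at the foot of the other. So it comes back next to the vertex,
and in between it has made a long excursion.
\item We concatenate these excursions over a sequence of fractions.
\end{enumerate}

\subsection{Orbit Structure}

The proof locates the orbits, and part of it works for every irrational
parameter. Put $A_\theta=(1,0)+2\theta(i,j)$.

\begin{theorem}\label{aux}
Let $\tau$ be irrational and satisfy (\ref{range}), and let the table be
$Q(i\tau,j\tau)$. There is a countable set $E\subset\R$ such that the
following hold for $\theta\in(0,\tau/2)-E$.
\begin{enumerate}
\item The orbit of $A_\theta$ is defined. It is either periodic or
unbounded in both directions.
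\item The diameter of this orbit tends to $\infty$ as $\theta\to0$.
\item If $\tau$ is well approximable, there are positive numbers
$\lambda_k$, with $\lambda_k>\sum_{l>k}\lambda_l$ and
$\sum\lambda_k<\tau/2$, such that the orbit of $A_\theta$ is erratic
whenever $\theta=\sum e_k\lambda_k$ for a binary sequence $(e_k)$ with
infinitely many $0$s and infinitely many $1$s.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

We do not prove that almost every quadrilateral has unbounded orbits.
Our examples have measure zero, and on the line of kites [{\bf S2}]
gives more than we do. The hypotheses enter at two places. The
rationality of $s/t$ is used to keep a certain pair of fractional parts
away from two corners of the unit square (Lemma \ref{corner}). This
fails when $1,s,t$ are rationally independent. The approximation
condition is used only to build the rooms of \S5.

Several ideas come from earlier work. The map $H$ is a case of the
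pinwheel construction [{\bf GS}], [{\bf S3}]. Encoding orbits by an
{\it arithmetic graph\/} is Schwartz's idea [{\bf S1}]. Our Embedding
Lemma, our walls and rooms, and our Cantor set play the roles of the
Embedding, Hexagrid and Comet Theorems of [{\bf S2}]. The ceiling is a
perturbed version of the necklaces of [{\bf VS}], [{\bf Ko}],
[{\bf GS}]. The height function is modelled on the one in corner
percolation [{\bf P}]; compare [{\bf H}]. What is new is a choice of
coordinates in which embeddedness and the walls follow from short
inequalities that do not need a symmetric table. We use no theorem from
these works.

\subsection{Organization of the Paper}

In \S2 we derive the return map. In \S3 we prove that the arithmetic
graph is embedded and define the height function. In \S4 we construct
the walls and prove the first two items of Theorem \ref{aux}. In \S5 we
construct the rooms. In \S6 we finish the proofs.

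\section{The Return Map}

\subsection{Coordinates}

Fix $i,j$ and an irrational $\tau$ satisfying (\ref{range}). Put
$$s=i\tau,\quad t=j\tau,\quad a=1-s,\quad b=1-t,\quad u=(i,j),$$
$$B=(0,0),\quad A=(1,0),\quad D=(a,b)=(1,1)-\tau u,\quad C=(0,1),$$
$$\beta=s/b,\qquad \gamma=t/a,\qquad \kappa=1-\beta\gamma .$$
Since $s+t<1/2$, we have $a,b>1/2$, $\beta,\gamma<1/2$ and
$\kappa>3/4$. Define
$$f(x,y)=x+\beta y,\qquad g(x,y)=\gamma x+y .$$
We will use the following identities without comment:
$$a\kappa=1-\beta,\qquad b\kappa=1-\gamma,\qquad
f(u)=i/b,\qquad g(u)=j/a,$$
$$f(A)=f(D)=g(C)=g(D)=1,\qquad g=\gamma f+\kappa y,\qquad
f=\beta g+\kappa x,$$
\begin{equation}\label{ell}
ay-bx=y-bf=ag-x .
\end{equation}

We work with the half-size table
$$K=\tfrac12Q(s,t)=\{x\ge0,\ y\ge0,\ f\le\tfrac12,\ g\le\tfrac12\}.$$
Then $T(w)=V-w$ on the cone $R_V$, where
$$R_A=\{y>0,\ f>\tfrac12\},\qquad R_D=\{f<\tfrac12,\ g>\tfrac12\},$$
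$$R_C=\{g<\tfrac12,\ x<0\},\qquad R_B=\{x>0,\ y<0\}.$$

Let $\Gamma=\Z^2+\Z D$. Call $\theta\in\R$ {\it generic\/} if no point of
$$\Omega_\theta=(A/2+\theta u+\Gamma)\ \cup\ (A/2-\theta u+\Gamma)$$
has $x\in\Z$, $y\in\Z$, $f\in\Z+\frac12$ or $g\in\Z+\frac12$. The
non-generic values form a countable set, which is the set $E$ of
Theorem \ref{aux}. The maps $w\mapsto V-w$ preserve $\Omega_\theta$.
So, for generic $\theta$, every point of $\Omega_\theta-K$ has a defined
orbit. From now on $\theta$ is generic and all orbits lie in
$\Omega_\theta$. This makes every rounding below unambiguous.

\subsection{Half a Revolution}

Let $w$ lie in the strip $\{|f|<\frac12\}$. Let $m=m(w)$ be the integer
nearest to $g(w)$, and put
$$w^*=(x^*,y^*)=mD-w .$$
Define $H(w)$ to be the point of the strip that is congruent to $w^*$
mod $\Z^2$ and has second coordinate $\lfloor x^*\rfloor+\{y^*\}$. Here
$\{\cdot\}$ is the fractional part.

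The map $H$ is a bijection, and we can describe its inverse. If
$H(w)=(x',y')$, then $x^*=\lfloor y'\rfloor+\{x'\}$. Next, $y^*$ is
determined by $y^*\equiv y'$ mod $1$ and $|g(w^*)|<\frac12$. Finally
$m$ is the integer nearest to $f(w^*)$, and $w=mD-w^*$.

Let $\Sigma$ be the set of points of the strip that have $y>0$ and lie
outside $K$.

\begin{lemma}[Return]\label{return}
We have $H(\Sigma)=\Sigma$. If $w\in\Sigma$ then $m(w)\ge0$, and
$H(w)=T^k(w)$ for some $k\ge1$.
\end{lemma}

\startproof
Let $w\in\Sigma$. Since $g=\gamma f+\kappa y>-\frac12$, we have
$m\ge0$. We first show that $x^*>0$, and that the orbit of $w$ reaches
$(x^*,\{y^*\})$ after at least one step.

Put $z_l=w-lD$. For $0\le l<m$ we have $f(z_l)<\frac12<g(z_l)$. Hence
$z_l\in R_D$, and $z_l$ has $x<a/2$ and $y>b/2$. So $T(z_l)=-z_{l+1}$
has $x>0$. If $l+1<m$, this point lies in $R_B$ and
$T^2(z_l)=z_{l+1}$. Thus, when $m\ge1$, the orbit reaches $-z_m=w^*$,
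and $x^*>0$, $y^*<b/2$. If $y^*>0$ the claim is proved. If $y^*<0$ then
$w^*\in R_B$, and the orbit continues to $-w^*$. When $m=0$ we have
$w=-w^*$ already, and $x^*>0$ because $w\notin K$.

In the last two cases we are at the point $-w^*$, which has $x<0$,
$y>0$ and $g<\frac12$. At any such point, $T(x,y)=(-x,1-y)$. If $y>1$
then $T^2(x,y)=(x,y-1)$. The claim follows.

On $\{x>1,\ y>0\}$ the map $T^2$ adds $C-A$. This takes us to
$(\{x^*\},\lfloor x^*\rfloor+\{y^*\})$, where $f>0$. On
$\{x<1,\ y>0,\ f>\frac12\}$ the map $T^2$ subtracts $A$. This takes us
to $H(w)$. As a point of the orbit, $H(w)$ is outside $K$. So
$H(\Sigma)\subset\Sigma$.

Finally, $H(-w)=-H(w)$, and $H(w)=-w$ on $K$. The strip is the disjoint
union of $\pm\Sigma$ and $\pm K$, and $H$ is a bijection. Hence
$H(\Sigma)=\Sigma$.
\endproof

\subsection{States}

A {\it state\/} is a triple $(k,n,S)\in\Z/2\times\Z\times\Z$. Its
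{\it point\/} is the point $(x,y)$ of the strip that has
$\lfloor y\rfloor=S$ and is congruent mod $\Z^2$ to
$$A/2+(-1)^k\theta u+nD .$$
We call $n$ the {\it label\/}. The map $H$ lifts to the bijection
$$(k,n,S)\ \mapsto\ (k+1,\ m-n,\ \lfloor x^*\rfloor)$$
of the set of states. A state is {\it exterior\/} if its point lies in
$\Sigma$. By the Return Lemma, the exterior states are permuted among
themselves.

We index an orbit of states by $k\in\Z$, respecting parity, and write
$w_k$, $n_k$, $S_k$, $m_k$ for its data. Thus
\begin{equation}\label{labels}
n_k+n_{k+1}=m_k .
\end{equation}

\section{The Arithmetic Graph}

\subsection{The Basic Inequality}

Fix a parity $k$ and a label $n$. The fractional parts $\xi=\{x\}$ and
$\eta=\{y\}$ of the point of $(k,n,S)$ do not depend on $S$.

\begin{lemma}[Corner]\label{corner}
$|\xi-\eta|\le1-\frac1{2M}$.
\end{lemma}

\startproof
The functional $jx-iy$ vanishes on $u$ and takes the integer value
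$j-i$ on $D$. Hence $j\xi-i\eta\in\frac12\Z$. So $j\xi+i(1-\eta)$ and
$j(1-\xi)+i\eta$ are positive elements of $\frac12\Z$. Therefore
$\xi+1-\eta$ and $1-\xi+\eta$ are both at least $\frac1{2M}$.
\endproof

Let $m^+(S)$ be the value of $m$ at the state $(k,n,S)$. Let $m^-(S)$
be the value of $m$ at its predecessor.

\begin{lemma}\label{basic}
The functions $m^\pm$ are nondecreasing, and for all $S,S'$,
$$\big|\,m^+(S)-m^-(S')-\kappa(S-S')\,\big|<2\kappa .$$
\end{lemma}

\startproof
The number $m^+(S)$ is the integer nearest to $g(x,S+\eta)$, where
$x\equiv\xi$ is chosen to make $|f|<\frac12$. When $S$ increases by
$1$, $x$ changes by $0$ or $-1$, so $g$ increases. Since
$g=\gamma f+\kappa y$,
$$|m^+(S)-\kappa(S+\eta)|<\tfrac12(1+\gamma).$$
By the description of $H^{-1}$, the number $m^-(S)$ is the integer
nearest to $f(S+\xi,y)$, where $y\equiv\eta$ is chosen to make
$|g|<\frac12$. So $m^-$ is nondecreasing as well, and
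$$|m^-(S)-\kappa(S+\xi)|<\tfrac12(1+\beta).$$
The two error bounds add up to $2-\kappa(a+b)/2$. Put $\sigma=s+t$, and
note that $(1-\kappa)/\kappa=st/(1-\sigma)$. It now suffices to show
$$|\xi-\eta|<1-\frac\sigma2-\frac{2st}{1-\sigma}.$$
Since $4st\le\sigma^2$, the right side is at least
$1-\frac{\sigma}{2(1-\sigma)}$. By (\ref{range}) this exceeds
$1-\frac1{2M}$. The Corner Lemma finishes the proof.
\endproof

As $\kappa<1$ and the $m^\pm$ are integers, we obtain
\begin{equation}\label{three}
|m^+(S)-m^-(S)|\le1,\qquad m^\pm(S)\le m^\mp(S+1),\qquad
m^\pm(S)<m^\mp(S+2).
\end{equation}

\subsection{Embeddedness}

The {\it site\/} of the $k$th state of an orbit is the point
$$(X,Y)=\begin{cases}(n_k,n_{k+1})&k\text{ even},\\
(n_{k+1},n_k)&k\text{ odd}.\end{cases}$$
By (\ref{labels}) it depends only on the state, and
\begin{equation}\label{site}
X+Y=m_k,\qquad X-Y=(-1)^k(2n_k-m_k).
\end{equation}
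Each site holds finitely many states. When an orbit moves into the
state $(k,n,S)$, one coordinate of its site stays equal to $n$, and
$X+Y$ changes from $m^-(S)$ to $m^+(S)$. The move is horizontal if $k$
is odd and vertical if $k$ is even. So the moves in any one row or
column are indexed by $S$. By (\ref{three}), each move has length $0$
or $1$.

Thus each orbit traces a directed path along the edges of the square
grid. We call the union of these paths the {\it arithmetic graph\/}.
A {\it passage\/} through a site is a maximal run of consecutive states
at that site, together with the edges by which the orbit enters and
leaves. A passage is {\it straight\/} if these two edges are parallel.

\begin{lemma}[Embedding]
Each grid edge is traversed at most once, counting all orbits and both
directions. No site has two straight passages.
\end{lemma}

\startproof
Suppose that the moves indexed by $S<S'$ traverse the same edge. Since
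$m^+$ and $m^-$ are nondecreasing, they do so in the same direction. If
that direction increases $X+Y$, then $m^+(S)>m^-(S')\ge m^-(S+1)$,
contrary to (\ref{three}). The other direction is the same with $m^+$
and $m^-$ interchanged.

Now suppose that a site $(X,Y)$ has two straight passages. One is
horizontal and one is vertical. Horizontal and vertical moves
alternate, so each straight passage contains states of both parities.
Hence the site holds at least two even states. Their successors are odd
states with label $Y$. So, in the row $Y$, there are at least two values
of $S$ with $m^-(S)=m$, where $m=X+Y$.

Let $S_1$ index the move by which the horizontal passage enters. Then
$m^+(S_1)=m$ and $m^-(S_1)=m\mp1$. If $m^-(S_1)=m-1$, both values of $S$
exceed $S_1$, so $m^-(S_1+2)\le m=m^+(S_1)$. If $m^-(S_1)=m+1$, both are
less than $S_1$, so $m^-(S_1-2)\ge m=m^+(S_1)$. Each case contradicts
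(\ref{three}).
\endproof

\subsection{The Height Function}

From now on we keep only the exterior orbits. At each site, as many
edges enter as leave. So there is an integer function $h$ on the unit
squares of the grid that increases by $1$ when we cross a traversed
edge from its right to its left, and does not change across other
edges. Exterior states have $X+Y\ge0$. Hence $h$ is constant on the
squares whose centers satisfy $X+Y\le0$, and we take this constant to
be $0$. The {\it level\/} of a traversed edge is the value of $h$ on
the square to its left.

\begin{lemma}[Level]
All the edges of an orbit have the same level.
\end{lemma}

\startproof
Consider one passage. If it is alone at its site, the squares to the
left of its two edges are equal or are joined across untraversed edges.
If there are two passages, neither is straight, by the Embedding Lemma.
Then the two edges of each passage border a common square, and this
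square lies on the same side of both.
\endproof

For $\nu\in\Z$ let $W_\nu$ be the diagonal $X-Y=\nu$. A site is
{\it left\/} of $W_\nu$ if $X-Y<\nu$ and {\it right\/} of it if
$X-Y>\nu$. A passage through a site of $W_\nu$ is {\it rightward\/} if
it comes from the left of $W_\nu$ and leaves to the right.
{\it Leftward\/} passages are defined similarly.

At a site $(N,-N)$, only the upper and right edges can be traversed. So
such a site has at most one passage. If that passage is rightward, its
level is $1$.

\begin{lemma}[Lowest Crossing]\label{lowest}
Suppose that $(N,-N)$ has a rightward passage, and that none of the
sites $(N+l,-N+l)$ with $0\le l\le l_0$ has a leftward passage. Then
every rightward passage at these sites with $l\ge1$ has level at
least $2$.
\end{lemma}

\startproof
At a site of $W_{2N}$, let $h_-$ and $h_+$ be the values of $h$ on the
squares to the southwest and northeast. Going from one square to the
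other across the left and upper edges, we see that $h_+-h_-$ is the
number of rightward passages minus the number of leftward ones. So
$h_+=1$ when $l=0$, and $h_-\ge1$ when $1\le l\le l_0$. A rightward
passage enters either by the left edge, with level $h_-+1$, or by the
upper edge, with level $h_+\ge h_-+1$.
\endproof

\subsection{Passing the Vertex}\label{vertex}

For $0<\theta<\tau/2$ put
$$v(\theta)=-A/2+\theta u\in\Sigma .$$
The point $A/2+\theta u$ lies in $R_A$, and its image $A/2-\theta u$
lies in $R_B$. So
\begin{equation}\label{near}
v(\theta)=T^2(A/2+\theta u).
\end{equation}
In our half-size picture, $A/2+\theta u$ is the point $A_\theta$ of
Theorem \ref{aux}.

Let $w_0=v(\theta)$. Then $g(w_0)=-\gamma/2+\theta j/a$, so $m_0=0$.
The next point is $w_1=(-\frac12,1)-\theta u$, which has
$g=1-\gamma/2-\theta j/a$. So $m_1=1$. The previous point has
$w_{-1}^*=A/2+\theta u$, where $f=\frac12+\theta i/b$. So $m_{-1}=1$.

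Therefore, if an even state with label $N$ has the point $v(\theta')$
for some $\theta'\in(0,\tau/2)$, its orbit runs
\begin{equation}\label{door}
(N,1-N)\ \to\ (N,-N)\ \to\ (N+1,-N).
\end{equation}
This is a rightward passage of level $1$. In particular, we regard
$v(\theta)$ as the even state with label $0$. Its orbit has level $1$
and runs $(0,1)\to(0,0)\to(1,0)$.

\section{Walls}

\subsection{The Wall Lemma}

Put
$$\omega_0=\min\Big(\tau,\ \frac{1}{2M}\Big(\frac1M-s-t\Big)\Big)>0 .$$
Call a state {\it $\omega$-safe\/} if, at its point, $x$ is farther than
$2M|\omega|$ from $\Z$ and $g$ is farther than $2M|\omega|$ from
$\Z+\frac12$.

\begin{lemma}[Wall]
Let $\nu\in\Z$, and suppose $\omega\equiv2\theta-\nu\tau$ mod $1$, with
$0<|\omega|<\omega_0$. Consider an orbit segment consisting of
$\omega$-safe states. If $\omega>0$, it cannot go from the right of
$W_\nu$ to the left. If $\omega<0$, it cannot go from the left to the
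right.
\end{lemma}

\startproof
We compare $w_{k+1}$ with $w_k$. Put $d_k=n_{k+1}-n_k+(-1)^k\nu$. The
$k$th site satisfies
$$X-Y-\nu=(-1)^{k+1}d_k .$$
Since $D\equiv-\tau u$ mod $\Z^2$, there are integers $c_k,r_k$ with
\begin{equation}\label{diff}
w_{k+1}-w_k=d_kD+c_kC-r_kA-(-1)^k\omega u .
\end{equation}
Put $F_k=f(w_k)$ and $G_k=g(w_k)-m_k$. Both lie in
$(-\frac12,\frac12)$. Note that $m_{k+1}-m_k=d_k+d_{k+1}$. Applying $f$
and $g$ to (\ref{diff}) gives
\begin{align}
F_{k+1}-F_k&=d_k+\beta c_k-r_k-(-1)^k\omega\, i/b,\label{eF}\\
G_{k+1}-G_k&=c_k-\gamma r_k-d_{k+1}-(-1)^k\omega\, j/a.\label{eG}
\end{align}
By (\ref{ell}), the functional $ay-bx$ takes the value $y_{k+1}-bF_{k+1}$
at $w_{k+1}$. It vanishes on $D$, so its value at $w_k$ is minus its
value at $w_k^*$, namely $x_k^*+aG_k$. Also
$y_{k+1}-x_k^*=\eta_{k+1}-\xi_{k+1}$. Applying this functional to
(\ref{diff}) gives
\begin{equation}\label{eL}
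ac_k+br_k=\eta_{k+1}-\xi_{k+1}-bF_{k+1}-aG_k+(-1)^k\omega(j-i).
\end{equation}

\medskip\noindent
{\bf Claim 1:} {\it In the sequence
$\ldots,d_k,c_k,r_k,d_{k+1},c_{k+1},\ldots$, no two consecutive terms are
both positive or both negative.}

By (\ref{eL}), the Corner Lemma and the choice of $\omega_0$,
$$|ac_k+br_k|<1-\frac1{2M}+\frac{a+b}2+M|\omega|<a+b .$$
This settles the pair $(c_k,r_k)$. Since $|\omega|<\tau$, we have
$|\omega|i/b<\beta$ and $|\omega|j/a<\gamma$. If $d_k,c_k\ge1$, then
(\ref{eF}) gives $r_k>0$. If $r_k,d_{k+1}\ge1$, then (\ref{eG}) gives
$c_k>0$. So these two cases reduce to the first. The negative cases
are identical.

\medskip
Now give the sequence alternating signs:
$$\ldots,\ (-1)^{k+1}d_k,\ \ (-1)^kc_k,\ \ (-1)^{k+1}r_k,\ \
(-1)^kd_{k+1},\ \ldots$$
Call the result $(\sigma_l)$. By Claim 1,
$\sigma_l\sigma_{l+1}\ge0$. Suppose $\omega>0$.

\medskip\noindent
{\bf Claim 2:} {\it Along the safe segment, $\sigma_l=0$ implies
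$\sigma_{l+1}\ge\sigma_{l-1}$.}

If $c_k=0$, then (\ref{eF}) gives
$$(-1)^{k+1}(r_k-d_k)=(-1)^k(F_{k+1}-F_k)+\omega i/b>-1 .$$
The left side is an integer, so it is nonnegative.

If $r_k=0$, then (\ref{eG}) says that the integer $c_k-d_{k+1}$ is the
difference between $G_{k+1}$ and $G_k-(-1)^k\omega j/a$. Both numbers
lie in $(-\frac12,\frac12)$, because $w_k$ is safe. So $d_{k+1}=c_k$.

If $d_{k+1}=0$, then (\ref{diff}) gives
$$x^*_{k+1}-x^*_k=r_k+(-1)^k\omega i,\qquad
y_{k+2}-y_{k+1}=c_{k+1}+(-1)^k\omega j .$$
We have $x_k^*\equiv x_{k+1}$ mod $1$, and $w_{k+1}$ is safe. So the
first equation gives $S_{k+2}-S_{k+1}=r_k$. The second then gives
$$(-1)^{k+1}(c_{k+1}-r_k)=(-1)^{k+1}(\eta_{k+2}-\eta_{k+1})+\omega j>-1 .$$
Again the left side is nonnegative. This proves Claim 2.

\medskip
If $\sigma_l>0$, the two claims show that either $\sigma_{l+1}>0$, or
$\sigma_{l+1}=0$ and $\sigma_{l+2}>0$. So no negative term follows a
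positive one. As $(-1)^{k+1}d_k=X-Y-\nu$, this is the lemma for
$\omega>0$. For $\omega<0$, the inequality in Claim 2 is reversed, and
the argument is the same.
\endproof

\subsection{Walls at Bounded Distance}

\begin{lemma}\label{irr}
For every $R$ there is $\rho>0$ with the following property. Suppose
$\theta-l\tau\equiv\omega/2$ mod $1$, where $l\in\Z$ and
$0<|\omega|<\rho$. Then an exterior orbit segment that stays in
$\{y\le R\}$ cannot cross $W_{2l}$ leftward if $\omega>0$, and cannot
cross it rightward if $\omega<0$.
\end{lemma}

\startproof
A crossing contains a subsegment that crosses and has
$|X-Y-2l|\le1$ throughout. By the Wall Lemma it suffices to show that
such states are $\omega$-safe when $y\le R$. By (\ref{site}), the number
$n'=n-(-1)^kl$ is bounded in terms of $R$. The point of the state is
congruent mod $\Z^2$ to $A/2+n'D\pm(\omega/2)u$, and it lies in a
bounded part of the strip. So it differs by $\pm(\omega/2)u$ from a
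point of a finite subset of $A/2+\Gamma$ that depends only on $R$.

Since $a$ and $\gamma$ are irrational, no point of $A/2+\Gamma$ has
$x\in\Z$ or $g\in\Z+\frac12$. So the state is $\omega$-safe once $\rho$
is small enough.
\endproof

\begin{corollary}\label{block}
For every $R$ there are $l>0$ and $\theta_R>0$ with the following
property. If $0<\theta<\theta_R$, an exterior orbit segment in
$\{y\le R\}$ can neither cross $W_0$ leftward nor cross $W_{2l}$
rightward.
\end{corollary}

\startproof
Take $\theta_R=\rho/4$, and choose $l>0$ with
$\rho/4<\{l\tau\}<\rho/2$.
\endproof

\subsection{The First Two Items of Theorem \ref{aux}}

By (\ref{near}) and the Return Lemma, we may work with the $H$-orbit of
$v(\theta)$.

Suppose that its forward half stays in $\{y\le R\}$. The numbers
$\theta-l\tau$ are dense mod $1$, both for $l>0$ and for $l<0$. So Lemma
\ref{irr} gives a diagonal to the right of the starting site that cannot
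be crossed rightward, and one to the left that cannot be crossed
leftward. Between them there are only finitely many exterior states
with $y\le R$. Since $H$ is a bijection, the orbit is periodic. If the
backward half is bounded, we choose diagonals with the opposite signs
of $\omega$ and reach the same conclusion. This proves Item 1.

Now let $\theta<\theta_R$, and suppose that the orbit stays in
$\{y\le R\}$. It is periodic by the above. But it crosses $W_0$
rightward at the origin, and by Corollary \ref{block} it never crosses
back. This contradiction proves Item 2.

\section{Rooms}

\subsection{Rational Shadows}

Let $\tau$ be well approximable, and let $p/N$ be a late term of the
approximating sequence. Put
$$\epsilon=p/N-\tau>0,\qquad 0<\theta<\epsilon .$$
The symbols $O$ and $o$ refer to the limit along the sequence, and are
uniform in $\theta$. Thus $\epsilon N^2=o(1/N)$.

A subscript $0$ denotes an object formed with $p/N$ in place of $\tau$.
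The integers $a'=N-ip$ and $b'=N-jp$ are odd and lie between $N/2$ and
$N$. We have
$$D=D_0+\epsilon u,\qquad D_0=(a'/N,\,b'/N),\qquad
\beta_0=ip/b',\qquad\gamma_0=jp/a' .$$

Write the point of a state as
$$w=(r,q)+nD+(-1)^k\theta u,\qquad r\in\Z+\tfrac12,\quad q\in\Z .$$
Its {\it shadow\/} is $\bar w=(\bar x,\bar y)=(r,q)+nD_0$. A direct
computation gives
\begin{align}
w-\bar w&=\big(\epsilon n+(-1)^k\theta\big)u,\label{sh1}\\
f(w)-f_0(\bar w)&=\frac ib\Big((-1)^k\theta-\frac{\epsilon q}{b_0}\Big),
\label{sh2}\\
g(w)-g_0(\bar w)&=(\gamma-\gamma_0)r+(-1)^k\theta j/a.\label{sh3}
\end{align}
Because $p$ is even, the shadow values satisfy
\begin{equation}\label{grid}
\bar x\in\frac12+\frac{\Z}{N},\qquad \bar y\in\frac{\Z}{N},\qquad
f_0(\bar w)\in\frac12+\frac{\Z}{b'},\qquad g_0(\bar w)\in\frac{\Z}{a'}.
\end{equation}
As $N$ and $a'$ are odd, $\bar x$ is at least $1/2N$ from $\Z$, and
$g_0(\bar w)$ is at least $1/2N$ from $\Z+\frac12$.

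Call an exterior state {\it low\/} if $y\le2N^2$ and
$-1\le X-Y\le2N+1$. For a low state, $n$, $r$ and $q$ are $O(N^2)$. So
the differences (\ref{sh1})--(\ref{sh3}) are $o(1/N)$. Hence low states
are $\omega$-safe for any $\omega=O(N\epsilon)$. We apply the Wall Lemma
twice: to $\nu=0$ with $\omega=2\theta$, and to $\nu=2N$ with
$\omega=2\theta+2N\epsilon$.

\begin{lemma}\label{sides}
An orbit segment of low states cannot cross $W_0$ or $W_{2N}$ leftward.
\end{lemma}

\subsection{The Ceiling}

Put $L=a'b'$, so that $N^2/4<L<N^2$.

\begin{lemma}[Ceiling]
Suppose that the $k$th state of an exterior orbit has $0\le X-Y\le2N$
and $S_k<L\le S_{k+1}$. Then $S_{k+1}=L$ and $S_{k+2}=L-1$.
\end{lemma}

\startproof
Write $w=w_k=(x,y)$, and likewise drop the index $k$ elsewhere. This
state is low. By (\ref{ell}) we have $x^*=y-bF-aG$, with $F,G$ as in the
Wall Lemma. So $L-1<y<L$. We also have $|m-\kappa y|<1$ and
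$|2n-m|\le2N$. Hence $n\ge1$, and $q=y-bn\mp\theta j\ge1$, for large
$N$. Since $\theta<\epsilon$, (\ref{sh1}) and (\ref{sh2}) give
\begin{equation}\label{signs}
\bar y<y,\qquad f_0(\bar w)>f(w).
\end{equation}

Put $\Lambda=(-\beta_0L,L)$ and $\mu=\kappa_0L$. Then $\Lambda\in\Z^2$,
$\mu\in\Z$, and
$$f_0(\Lambda)=0,\qquad g_0(\Lambda)=\mu,\qquad
\mu D_0-\Lambda=(L,-\gamma_0L)\in\Z^2 .$$
Define $z=\bar w-\Lambda$, $\bar m=m-\mu$ and $z^*=\bar mD_0-z$. Both
$z$ and $z^*$ satisfy (\ref{grid}), and
$$w^*=(L,-\gamma_0L)+z^*+\delta u,\qquad
\delta=\epsilon n_{k+1}-(-1)^k\theta=o(1/N).$$
From (\ref{signs}), (\ref{grid}) and $x^*>L$ we read off
$$y(z)<0,\qquad -\tfrac12<f_0(z)\le\tfrac12,\qquad
|g_0(z)-\bar m|<\tfrac12,\qquad x(z^*)>0 .$$
Now $g_0(z)=\gamma_0f_0(z)+\kappa_0\,y(z)<\frac12$, so $\bar m\le0$. On
the other hand,
$$0<\kappa_0\,x(z^*)=f_0(z^*)-\beta_0g_0(z^*)
<\bar m+\tfrac12+\tfrac12\beta_0,$$
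so $\bar m\ge0$. Hence $\bar m=0$ and $z^*=-z$. Therefore $x$, $y$,
$f_0$ and $g_0$ all take values in the open interval $(0,\frac12)$ at
$z^*$. By (\ref{grid}), these values are at least $1/2N$ from the ends
of the interval.

It follows that $S_{k+1}=\lfloor x^*\rfloor=L$. The point
$\Lambda+z^*+\delta u$ is congruent to $w^*$ mod $\Z^2$. Its second
coordinate is $L+\{y^*\}$, and its $f$-value is $f_0(z^*)+o(1/N)$. So
this point is $w_{k+1}$. Its $g$-value is $\mu+g_0(z^*)+o(1/N)$, so
$m_{k+1}=\mu$. Finally,
$$x^*_{k+1}=L-x(z^*)+o(1/N)\in(L-1,L),$$
so $S_{k+2}=L-1$.
\endproof

\subsection{Crossing the Room}

\begin{lemma}[Room]
Let $R$ be given. For every sufficiently late fraction $p/N$ and every
generic $\theta\in(0,\epsilon)$, the forward $H$-orbit of $v(\theta)$
reaches $v(\theta+N\epsilon)$ along a segment whose largest
$y$-coordinate lies between $R$ and $N^2+1$.
\end{lemma}

\startproof
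The orbit starts at the site $(0,0)$, with $S_0=0$. Let $k_1\le\infty$
be the first positive time at which its site leaves the band
$0\le X-Y\le2N$. By the Ceiling Lemma and induction, $S_k\le L$ up to
and including time $k_1$. So all these states are low.

The band contains finitely many exterior states with $S\le L$. If $k_1$
were infinite, the orbit would be periodic and would remain in the band.
But its site at time $-1$ is $(0,1)$, which is outside the band. So
$k_1$ is finite. At time $1$ the orbit is to the right of $W_0$. By
Lemma \ref{sides} it cannot leave the band on the left. Hence it leaves
by a rightward passage at some site $(N+l_0,-N+l_0)$ with $l_0\ge0$.
By the Level Lemma and \S\ref{vertex}, this passage has level $1$.

The exterior states at the sites $(N+l,-N+l)$ with $0\le l\le l_0$, and
at the adjacent sites, have $m\le L+3$. So they are low. By Lemma
\ref{sides}, none of these sites of $W_{2N}$ has a leftward passage.

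Since $ND\equiv N\epsilon u$ mod $\Z^2$, the even state with label $N$
and $S=0$ has the point $v(\theta+N\epsilon)$. By (\ref{door}), it lies
on a rightward passage at $(N,-N)$. The Lowest Crossing Lemma now forces
$l_0=0$. The site $(N,-N)$ has only one passage, so our orbit reaches
$v(\theta+N\epsilon)$.

Along the way, $y<L+1<N^2+1$. Let $l$ and $\theta_R$ be as in Corollary
\ref{block}. For late fractions we have $N>l$ and $\epsilon<\theta_R$.
Our segment then crosses $W_{2l}$ rightward, so it cannot stay in
$\{y\le R\}$.
\endproof

\section{The Erratic Orbits}

\subsection{The Third Item of Theorem \ref{aux}}

Choose fractions $p_k/N_k$ from the approximating sequence, and put
$$\epsilon_k=p_k/N_k-\tau,\qquad \lambda_k=N_k\epsilon_k .$$
Since $\lambda_k\to0$, we can choose them inductively so that
$\sum\lambda_k<\tau/2$, so that
$$\sum_{l>k}\lambda_l<\epsilon_k,$$
and so that the Room Lemma holds for $p_k/N_k$ with
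$R=R_k:=N_{k-1}^2+2$. Here $N_0=1$, and the $N_k$ increase. We call the
orbit segment from $v(\theta)$ to $v(\theta+\lambda_k)$ given by the Room
Lemma a {\it $k$-excursion\/}. It exists for all generic
$\theta\in(0,\epsilon_k)$. It rises above $R_k$, and it stays below
$R_{k+1}$.

Let $(e_k)$ be a binary sequence with infinitely many $0$s and
infinitely many $1$s. Put
$$\theta_k=\sum_{l\ge k}e_l\lambda_l ,$$
and suppose that $\theta_1$ is generic. Since $\lambda_lu\in\Gamma$,
every $\theta_k$ is generic. Also $0<\theta_{k+1}<\epsilon_k$. So a
$k$-excursion starts at $v(\theta_{k+1})$.

If $e_k=1$, this excursion ends at $v(\theta_k)$. If $e_k=0$, then
$\theta_k=\theta_{k+1}$. By induction, the forward orbit of
$v(\theta_k)$ arrives at $v(\theta_1)$ by way of the $l$-excursions with
$l<k$ and $e_l=1$. Until it arrives, it stays below $R_k$.

Since infinitely many digits are $1$, the backward orbit of
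$v(\theta_1)$ contains $k$-excursions with $k$ arbitrarily large. So it
is unbounded. It also contains the points $v(\theta_k)$ for all large
$k$, and $\theta_k\to0$.

Now let $e_k=0$. The $k$-excursion that starts at
$v(\theta_{k+1})=v(\theta_k)$ rises above $R_k$. It can do so only after
it has passed $v(\theta_1)$. So its highest point, and its endpoint
$v(\theta_k+\lambda_k)$, lie on the forward orbit of $v(\theta_1)$. This
happens for infinitely many $k$, and $\theta_k+\lambda_k\to0$.

By the Return Lemma and (\ref{near}), both halves of the $T$-orbit of
$A/2+\theta_1u$ are unbounded and accumulate at the vertex $A/2$. This
proves Item 3.

\subsection{Theorem \ref{main} and its Corollary}

Since $\lambda_k>\sum_{l>k}\lambda_l$, distinct binary sequences give
distinct values of $\theta_1$. All but countably many sequences have
infinitely many $0$s and $1$s and give a generic $\theta_1$. Each orbit
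is countable, so we have found uncountably many erratic orbits. This
proves Theorem \ref{main}.

Let $\Phi$ be a function as in Corollary \ref{cor}. Well approximable
numbers are dense, so $\Phi$ vanishes on an initial segment of each ray
of positive rational slope from the origin. By analyticity, it vanishes
on the whole intersection of that ray with the parameter triangle. These
intersections are dense in the triangle. Hence $\Phi=0$.

\section{References}

\begin{description}
\item[{[D]}] R. Douady, Th\`ese de 3\`eme cycle, Universit\'e de Paris 7,
1982.
\item[{[DF]}] D. Dolgopyat and B. Fayad, {\it Unbounded orbits for
semicircular outer billiard\/}, Ann. Henri Poincar\'e {\bf 10} (2009)
357--375.
\item[{[G]}] D. Genin, {\it Research announcement: boundedness of orbits
for trapezoidal outer billiards\/}, Electron. Res. Announc. Math. Sci.
{\bf 15} (2008) 71--78.
\item[{[GS]}] E. Gutkin and N. Sim\'anyi, {\it Dual polygonal billiards
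and necklace dynamics\/}, Comm. Math. Phys. {\bf 143} (1992) 431--449.
\item[{[H]}] W. P. Hooper, {\it Renormalization of polygon exchange maps
arising from corner percolation\/}, Invent. Math. {\bf 191} (2013)
255--320.
\item[{[Ko]}] R. Ko\l odziej, {\it The antibilliard outside a polygon\/},
Bull. Polish Acad. Sci. Math. {\bf 37} (1989) 163--168.
\item[{[L]}] L. Li, {\it On Moser's boundedness problem of dual
billiards\/}, Ergodic Theory Dynam. Systems {\bf 29} (2009) 613--635.
\item[{[M]}] J. Moser, {\it Stable and Random Motions in Dynamical
Systems\/}, Annals of Math. Studies {\bf 77}, Princeton, 1973.
\item[{[N]}] B. H. Neumann, {\it Sharing ham and eggs\/}, Iota,
Manchester University, 1959.
\item[{[P]}] G. Pete, {\it Corner percolation on $\Z^2$ and the square
root of $17$\/}, Ann. Probab. {\bf 36} (2008) 1711--1747.
\item[{[S1]}] R. E. Schwartz, {\it Unbounded orbits for outer
billiards\/}, J. Mod. Dyn. {\bf 1} (2007) 371--424; arXiv:math/0702073.
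\item[{[S2]}] R. E. Schwartz, {\it Outer Billiards on Kites\/}, Annals of
Math. Studies {\bf 171}, Princeton, 2009.
\item[{[S3]}] R. E. Schwartz, {\it Outer billiards and the pinwheel
map\/}, J. Mod. Dyn. {\bf 5} (2011) 255--283.
\item[{[S4]}] R. E. Schwartz, {\it The plaid model and outer billiards on
kites\/}, arXiv:1511.09091.
\item[{[S5]}] R. E. Schwartz, {\it Survey lecture on billiards\/}, Proc.
Int. Cong. Math. 2022, Vol. 4, 2392--2429.
\item[{[So]}] A. Sorrentino, {\it Unbounded orbits in $C^1$-generic
centrally symmetric strictly convex outer billiards\/}, arXiv:2610.06418.
\item[{[VS]}] F. Vivaldi and A. Shaidenko, {\it Global stability of a
class of discontinuous dual billiards\/}, Comm. Math. Phys. {\bf 110}
(1987) 625--640.
\end{description}

\end{document}
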